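\documentclass[oneside]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sz}{\mathbb{S}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\bO}{{\rm b}\Omega}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bw}{\boldsymbol{w}}

\title{The Szeg\H{o} Projection on Model Subdomains of $\mathbb{C}^2$\\ and the Doubling Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Omega=\{\Im z_2>P(z)\}\subset\C^2$, where $P$ is continuous, subharmonic and non-harmonic. We prove that the Szeg\H{o} projection of $\Omega$ is of weak type $(1,1)$ if and only if $\Delta P$ is a doubling measure, and that it is then a Calder\'on--Zygmund operator. Without doubling, its $L^p$ norm grows at least like $p^2$ as $p\to\infty$, and this rate is attained. As an application, we remove the hypothesis (H3) from Peterson's growth, cancellation and Sobolev estimates on uniformly finite-type domains. The only cost is a logarithm in the second derivatives of the kernel, and this logarithm can be dropped exactly when (H3) holds.
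\end{abstract}

\section{Introduction}

Let $P:\C\to\R$ be continuous, subharmonic and non-harmonic, and consider the pseudoconvex model domain
$$\Omega=\{(z,z_2)\in\C^2\ :\ \Im z_2>P(z)\}.$$
We write points of $\bO$ as $\bz=(z,t)$ and $\bw=(w,s)$, where $t=\Re z_2$ and $s=\Re w_2$, and we give $\bO$ the Lebesgue measure of $\C\times\R$. Our aim is to decide for which $P$ the Szeg\H{o} projection $\Sz:L^2(\bO)\to\mathcal H^2(\Omega)$ behaves like a classical singular integral.

The answer is a condition on the measure $\mu=\Delta P$. Let $D(z,r)$ be the open disc and put $\Lambda(z,r)=\mu(D(z,r))$. We call $\mu$ \emph{doubling} if $\Lambda(z,2r)\le C\Lambda(z,r)$ for all $z$ and $r$. We write $\|\Sz\|_p\in[0,\infty]$ for the norm of $\Sz$ on $L^p(\bO)$.

\begin{theorem}[Characterization]\label{thm:char}
The following are equivalent.
\begin{itemize}
\item[(a)] $\Delta P$ is a doubling measure.
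\item[(b)] $\Sz$ is a Calder\'on--Zygmund operator for some quasi-metric that makes $\bO$ a space of homogeneous type.
\item[(c)] $\Sz$ is of weak type $(1,1)$.
\item[(d)] $\|\Sz\|_p=O(p)$ as $p\to\infty$.
\item[(e)] $\liminf_{p\to\infty}p^{-2}\|\Sz\|_p=0$.
\end{itemize}
More precisely, if $\Delta P$ is not doubling and $\Sz$ is bounded on $L^p$ for all $1<p<\infty$, then $\|\Sz\|_p\ge cp^2$ for all $p\ge2$, where $c>0$ is an absolute constant.
\end{theorem}

The exponent $2$ is sharp; see Example \ref{ex:wedge}. In the doubling case the quasi-metric is explicit. For $z\ne w$, take the harmonic function on $D(\frac{z+w}2,|z-w|)$ with boundary values $P$, let $v$ be its harmonic conjugate, and put $\Theta(z,w)=v(z)-v(w)$. Put $\Theta(z,z)=0$, and define
$$d(\bz,\bw)=\inf\big\{r>|z-w|\ :\ |t-s+\Theta(z,w)|<\Lambda(\tfrac{z+w}2,r)\big\}.$$
We write $B_d$ for the balls of $d$, $[\mathbb H]$ for the Schwartz kernel of an operator $\mathbb H$, and $T=\partial_t$.

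\begin{theorem}[Growth Estimates]\label{thm:growth}
Suppose that $\mu$ is doubling. Then $d$ is a quasi-metric and $|B_d(\bw,r)|\approx r^2\Lambda(w,r)$. There is $\epsilon>0$ such that, whenever $\delta=d(\bz,\bw)>0$ and $N\ge0$,
\begin{align}
|T^N[\Sz](\bz,\bw)|&\le C_N\frac{\Lambda(w,\delta)^{-N}}{|B_d(\bw,\delta)|},\label{eq:size}\\
|[\Sz](\bz',\bw)-[\Sz](\bz,\bw)|&\le C\Big(\frac{d(\bz,\bz')}{\delta}\Big)^{\epsilon}\frac1{|B_d(\bw,\delta)|}\quad\text{if }d(\bz,\bz')\le\epsilon\delta.\label{eq:holder}
\end{align}
The constants depend only on $N$ and the doubling constant.
\end{theorem}

No smoothness is assumed in these two theorems. Now suppose that $P$ is smooth, and put $h=\Delta P$ and $Z=\partial_z+iP_z\partial_t$. Let $W^\alpha$ denote a product of $|\alpha|$ factors from $\{Z,\bar Z\}$. Peterson \cite{P} studied $\Sz$ under three hypotheses:
\begin{itemize}
\item[(H1)] $\inf_z\sum_{j=0}^{m-2}|\nabla^jh(z)|>0$ for some $m\ge2$;
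\item[(H2)] $h$ and each of its derivatives are bounded;
\item[(H3)] $I(z,r)=\int_{1\le|\eta|<r}h(z+\eta)\eta^{-2}\,dm(\eta)$ is bounded in $z$ and $r$.
\end{itemize}
Our last theorem identifies the role of (H3). Put $L_a(\delta)=(1+\delta)^{-\min(a,2)}$ for $a\ne2$, and $L_2(\delta)=(1+\delta)^{-2}\log(2+\delta)$.

\begin{theorem}[Growth/Cancellation Estimates]\label{thm:uft}
Assume only (H1) and (H2). Then $\mu$ is doubling, and $d$ is comparable to the Carnot--Carath\'eodory metric. We have $\Sz=\mathbb N+\mathbb F$, with $\mathbb N$ and $\mathbb F$ self-adjoint, and the following hold.
\begin{itemize}
\item[(a)] For all $K,K'\ge0$ we can write $\mathbb N=\bar Z^K\mathbb N_{K,K'}Z^{K'}$ and $\mathbb F=\bar Z^K\mathbb F_{K,K'}Z^{K'}$ so that, for all $\alpha,\beta,N,M$ and $\delta=d(\bz,\bw)>0$,
\begin{align}
|T^NW_{\bz}^\alpha W_{\bw}^\beta[\mathbb N_{K,K'}]|&\le C\frac{\delta^{K+K'-|\alpha|-|\beta|}\Lambda(w,\delta)^{-N}}{|B_d(\bw,\delta)|}(1+\Lambda(w,\delta))^{-M},\label{eq:near}\\
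|T^NW_{\bz}^\alpha W_{\bw}^\beta[\mathbb F_{K,K'}]|&\le C(1+\delta)^{K+K'-2N-4}L_{|\alpha|}(\delta)L_{|\beta|}(\delta).\label{eq:far}
\end{align}
\item[(b)] The logarithm in $L_2$ can be omitted if and only if (H3) holds.
\item[(c)] For $1<p<\infty$ and $k\ge0$, $\Sz$ is bounded on the space $NL^p_k(\bO)$ of functions with $W^\alpha f\in L^p$ for $|\alpha|\le k$.
\end{itemize}
\end{theorem}

For polynomial $P$, kernel estimates of this kind are due to Nagel, Rosay, Stein and Wainger \cite{NRSW}. The closest earlier work is \cite{P}, which to our knowledge contains the most general such estimates for non-polynomial $P$. Its main theorem is part (a) above without the logarithm, under (H1)--(H3) and with an upper bound on $K+K'$. It also proves (c) under (H1)--(H3). In the negative direction, Halfpap, Nagel and Wainger \cite{HNW} found off-diagonal singularities of $[\Sz]$ on some tube domains of infinite type. Munasinghe and Zeytuncu \cite{MZ} used weighted Bergman projections to construct bounded domains on which $\Sz$ is unbounded for every $p\ne2$, and Dall'Ara \cite{D} proved general results on $L^1$ unboundedness. We know of no earlier characterization of the weak type $(1,1)$ property for model domains. We do not characterize boundedness on a single $L^p$, although Lemma \ref{lem:rd} gives a necessary condition.

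\subsection{Examples}

\begin{example}
The measure $\mu$ is doubling for every subharmonic non-harmonic polynomial, for $P=|z|^a$ with $a>0$, and for $P=|\Re z|^a$ with $a>1$. It is also doubling whenever $\Delta P$ is a function lying between two positive constants. This includes the example in \cite{P} that violates (H3). Theorem \ref{thm:growth} applies to singular doubling measures as well.
\end{example}

\begin{example}
Neither (H1) nor (H2) suffices alone. For $P=|z|^2+e^{\Re z}$, (H1) holds but $\Sz$ is not of weak type $(1,1)$. For $P=\log(1+|z|^2)$, (H2) and (H3) hold and $\Omega$ is strongly pseudoconvex, yet Lemma \ref{lem:rd} shows that $\Sz$ is unbounded for every $p\ne2$. The weak type estimate also fails whenever $\Delta P$ vanishes to infinite order at one point.
\end{example}

\begin{example}\label{ex:wedge}
For $P=|\Re z|$ the measure $\mu$ is not doubling, and $\|\Sz\|_p\approx p^2$ for $p\ge2$. The upper bound is proved in Section \ref{sec:wedge}.
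\end{example}

\subsection{Definitions and Notation}

For $\tau>0$ let $\mathcal A_\tau$ be the space of functions $fe^{-\tau P}\in L^2(\C)$ with $f$ entire, and let $\Sz_\tau$ be the orthogonal projection onto it. The kernel of $\Sz_\tau$ is $S_\tau(z,w)=K_\tau(z,w)e^{-\tau P(z)-\tau P(w)}$, with $K_\tau$ entire in $(z,\bar w)$. Put $\Sz_\tau=0$ for $\tau\le0$. With $\hat f(z,\tau)=\int e^{-i\tau t}f(z,t)\,dt$, the Paley--Wiener theorem gives
\begin{equation}\label{eq:fourier}
\widehat{\Sz f}(\cdot,\tau)=\Sz_\tau\hat f(\cdot,\tau);
\end{equation}
see \cite{H,P}. Smoothness of $P$ plays no part in this formula, which may be taken as the definition of $\Sz$.

A \emph{rescaling} of $P$ is a function $cP(a+bz)$ with $c>0$ and $b\ne0$. Rescaling conjugates $\Sz$ by an affine map, so it preserves $\|\Sz\|_p$. If $H$ is entire, then subtracting $\Re H$ from $P$ multiplies $S_\tau(z,w)$ by $e^{-i\tau(\Im H(z)-\Im H(w))}$.

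We call $\mu$ \emph{reverse doubling} if, for some $C_0$ and some $0<\gamma\le1$,
\begin{equation}\label{eq:rd}
\Lambda(z,r')\le C_0(r'/r)^\gamma\Lambda(z,r)\qquad(z\in\C,\ 0<r'\le r).
\end{equation}
Summing over dyadic annuli then gives
\begin{equation}\label{eq:log}
\int_{D(z,r)}\log\frac r{|z-\zeta|}\,d\mu(\zeta)\lesssim\Lambda(z,r).
\end{equation}
A doubling measure on $\C$ is reverse doubling, gives no mass to circles, and satisfies $\Lambda(z,r)\lesssim(r/r')^Q\Lambda(z,r')$ for $r'\le r$ and some $Q\ge2$.

A Calder\'on--Zygmund operator is an $L^2$-bounded operator whose kernel satisfies \eqref{eq:size} with $N=0$, and \eqref{eq:holder} in each variable. Such operators are of weak type $(1,1)$ \cite{CW}. As usual, $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. We put $\langle z\rangle=1+|z|$.

\section{Outline of the Argument}

For sufficiency we follow the scheme of Raich \cite{R} and Peterson \cite{P}: estimate twisted $\tau$-derivatives of $S_\tau$, and then invert the Fourier transform. In \cite{P} one normalization of $P$ serves all large scales, and this is what requires (H3). We normalize $P$ separately at each scale (Section \ref{sec:norm}), and we obtain a formula for $\partial_\tau\Sz_\tau$ that contains no derivative of $P$ (Section \ref{sec:kernel}). Each dyadic frequency piece of $[\Sz]$ is an entire function, so regularity then follows from the Cauchy estimates (Sections \ref{sec:growth} and \ref{sec:uft}).

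Necessity is proved in Section \ref{sec:char}. If $\mu$ is not doubling, then suitable rescalings of $\mu$ tend to $0$ on an open set $U$ and to $\infty$ near each point outside it. In the limit, $\Sz$ contains the tensor product of the Bergman projection of $U$ with the Riesz projection. A second blow-up replaces $U$ by a half-plane, and each factor then has norm at least $cp$. Both directions use the $L^2$ estimates of Section \ref{sec:coercive}.

\section{Normalization}\label{sec:norm}

In Sections \ref{sec:norm}, \ref{sec:metric}, \ref{sec:kernel} and \ref{sec:growth}, $\mu$ is doubling, and constants depend only on the doubling constant and the indices involved. Fix an integer $\ell>Q$, and define
\begin{equation}\label{eq:pot}
P_{w,r}(w+u)=\frac1{2\pi}\int\Big[\log\frac{|u-\eta|}r-\mathbf 1_{|\eta|\ge r}\Big(\log\frac{|\eta|}r-\Re\sum_{j=1}^\ell\frac{u^j}{j\eta^j}\Big)\Big]d\mu(w+\eta).
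\end{equation}

\begin{lemma}\label{lem:pot}
There is an entire function $H_{w,r}$ with $P=P_{w,r}+\Re H_{w,r}$. Moreover,
\begin{align}
|P_{w,r}(z)|&\lesssim\Lambda(w,r)(1+|z-w|/r)^\ell,\label{eq:potsize}\\
\osc_{D(w,r')}P_{w,r}&\lesssim(r'/r)^{\gamma/2}\Lambda(w,r)\qquad(r'\le r).\label{eq:potosc}
\end{align}
\end{lemma}
\begin{proof}
We may take $w=0$ and $r=1$. Put $R=\langle u\rangle$. For $|\eta|\ge2R$ the integrand in \eqref{eq:pot} is $O((R/|\eta|)^{\ell+1})$, which contributes $O(\Lambda(0,R))$. For $|\eta|<2R$ it is
$$\log(|u-\eta|/R)+O(\log2R)+O(R^\ell\langle\eta\rangle^{-\ell}).$$
By \eqref{eq:log} and $\ell>Q$, this contributes $O(R^\ell\Lambda(0,1))$. This proves \eqref{eq:potsize}. Since $\Delta P_{w,r}=\mu$, the function $H_{w,r}$ exists.

For \eqref{eq:potosc}, put $r''=\sqrt{rr'}$. The function $P_{w,r}-P_{w,r''}$ is harmonic and is $O(\Lambda(w,r))$ on $D(w,2r'')$. Its oscillation on $D(w,r')$ is therefore $O((r'/r'')\Lambda(w,r))$. On that disc we also have $|P_{w,r''}|\lesssim\Lambda(w,r'')\lesssim(r'/r)^{\gamma/2}\Lambda(w,r)$.
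\end{proof}

\section{Metrics}\label{sec:metric}

Subtracting $\Re H$ from $P$ subtracts $\Im H(z)-\Im H(\zeta)$ from $\Theta(z,\zeta)$. The gradient estimate for harmonic functions therefore gives
\begin{equation}\label{eq:twist}
|\Theta(z,\zeta)-\Im H_{w,r}(z)+\Im H_{w,r}(\zeta)|\lesssim\osc_{D(\zeta,2|z-\zeta|)}P_{w,r}.
\end{equation}
Put $V(\bz,\bw)=\Lambda(w,d(\bz,\bw))$.

\begin{lemma}\label{lem:metric}
The function $d$ is a quasi-metric, $|B_d(\bw,r)|\approx r^2\Lambda(w,r)$, and
\begin{equation}\label{eq:V}
V(\bz,\bw)\approx\Lambda(w,|z-w|)+|t-s+\Theta(z,w)|.
\end{equation}
Also $V(\bz,\bw)\approx V(\bw,\bz)$ and $V(\bz,\bw)\lesssim V(\bz,\bz')+V(\bz',\bw)$.
\end{lemma}
\begin{proof}
Since $\Theta$ is antisymmetric, $d$ is symmetric. The volume formula, \eqref{eq:V} and the symmetry of $V$ follow because $\Lambda(\frac{z+w}2,r)\approx\Lambda(w,r)\approx\Lambda(z,r)$ for $r\ge|z-w|$.

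Let $r$ be the larger of $d(\bz,\bz')$ and $d(\bz',\bw)$. By \eqref{eq:twist} and \eqref{eq:potsize},
$$|\Theta(z,z')+\Theta(z',w)-\Theta(z,w)|\lesssim\Lambda(z',r).$$
Hence $|t-s+\Theta(z,w)|\lesssim\Lambda(z',r)$, and \eqref{eq:rd} gives $d(\bz,\bw)\lesssim r$. It follows that $V(\bz,\bw)\lesssim\Lambda(z',r)$, which proves the last assertion.
\end{proof}

Define $\rho_\tau(z)$ by $\tau\Lambda(z,\rho_\tau(z))=1$. Doubling and reverse doubling give
\begin{equation}\label{eq:rho1}
(1+r/\rho_\tau(z))^\gamma\lesssim1+\tau\Lambda(z,r)\lesssim(1+r/\rho_\tau(z))^Q.
\end{equation}
Apply the first inequality at $w$ with $r=|z-w|+\rho_\tau(z)$, and then exchange $z$ and $w$. We obtain
\begin{equation}\label{eq:rho2}
\frac{\rho_\tau(z)}{\rho_\tau(w)}+\frac{\rho_\tau(w)}{\rho_\tau(z)}\lesssim(1+\tau\Lambda(w,|z-w|))^{1/\gamma}.
\end{equation}

\section{Weighted $L^2$ Estimates}\label{sec:coercive}

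Doubling is not assumed in this section. By Weyl's lemma, the functions $e^{\tau P}\partial\varphi$ with $\varphi\in C_c^\infty(\C)$ are dense in $\mathcal A_\tau^\perp$. Suppose that $\chi\in C_c^\infty$ and that $f$ is holomorphic near the support of $\chi$. Integration by parts gives
\begin{equation}\label{eq:dual}
\|(\Id-\Sz_\tau)(\chi fe^{-\tau P})\|_2=\sup\big\{|\langle fe^{-\tau P}\bar\partial\chi,e^{\tau P}\varphi\rangle|\ :\ \|e^{\tau P}\partial\varphi\|_2\le1\big\}.
\end{equation}
For an open set $O$ put $\mathcal E_\tau(u,O)=\int_O|\nabla u|^2dm+\tau\int_Ou^2d\mu$. The first lemma is the standard link with magnetic Schr\"odinger operators \cite{Be,C}, combined with the Hardy inequality of Laptev and Weidl \cite{LW}.

\begin{lemma}\label{lem:mag}
If $\varphi\in C_c^\infty(\C)$ and $v=e^{\tau P}\varphi$, then both
$$\mathcal E_\tau(|v|,\C)\qquad\text{and}\qquad\int\dist\Big(\frac{\tau\Lambda(0,|z|)}{2\pi},\mathbb Z\Big)^2\frac{|v|^2}{|z|^2}\,dm$$
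are at most $4\|e^{\tau P}\partial\varphi\|_2^2$.
\end{lemma}
\begin{proof}
Suppose first that $P$ is smooth, and put $\nabla_A=(\partial_x+i\tau P_y,\ \partial_y-i\tau P_x)$. Integration by parts gives
$$4\|e^{\tau P}\partial\varphi\|_2^2=\|\nabla_Av\|_2^2+\tau\int|v|^2d\mu.$$
The first bound follows from $|\nabla|v||\le|\nabla_Av|$. On the circle $|z|=r$, the tangential part of $-i\nabla_A$ has spectrum $r^{-1}(\mathbb Z-\tau\Lambda(0,r)/2\pi)$, which gives the second. For continuous $P$, mollify and use lower semicontinuity.
\end{proof}

The next lemma is an inequality of Fefferman--Phong type; compare \cite{F,Sh}. It is important here that no upper doubling condition is required.

\begin{lemma}\label{lem:fp}
Suppose that \eqref{eq:rd} holds and that $\tau\Lambda(x,r)\ge1$. Then every real continuous $u\in W^{1,2}_{\rm loc}$ satisfies
$$\int_{D(x,r)}u^2dm\le Cr^2\mathcal E_\tau(u,D(x,4r)),\qquad C=C(C_0,\gamma).$$
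\end{lemma}
\begin{proof}
Take $\tau=1$, and call a disc \emph{heavy} if its mass is at least $1$. By Poincar\'e's inequality, it suffices to bound the mean $u_{x,r}$ of $u$ over $D(x,r)$ by $C\mathcal E^{1/2}$, where $\mathcal E=\mathcal E_1(u,D(x,4r))$. Fix $\epsilon<1/8$ with $C_0(8\epsilon)^\gamma\le1/2$, and let $M$ be a large multiple of $\epsilon^{-4}$.
\medskip

\noindent\textbf{Case 1: $\Lambda(x,2r)\le M$.} Let $\nu$ be the restriction of $\mu$ to $D(x,r)$, normalized to have mass $1$. For $y\in D(x,r)$ we have
$$|u(y)-u_{x,r}|\lesssim\int_{D(x,r)}\frac{|\nabla u(\zeta)|}{|y-\zeta|}\,dm(\zeta).$$
Integrating against $\nu$, and using the Schwarz inequality and \eqref{eq:log}, we get
$$\Big|\int u\,d\nu-u_{x,r}\Big|^2\lesssim\mathcal E\iint\log\frac{4r}{|y-y'|}\,d\nu(y)\,d\nu(y')\lesssim M\mathcal E.$$
Since the disc is heavy, $|\int u\,d\nu|^2\le\mathcal E$. This settles Case 1.
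\medskip

\noindent\textbf{Case 2: $\Lambda(x,2r)>M$.} By a covering argument, $\Lambda(y_1,\epsilon r)\gtrsim\epsilon^2M$ for some $y_1\in D(x,2r)$. By the choice of $\epsilon$, the annulus $D(y_1,r)\setminus D(y_1,8\epsilon r)$ has at least the same mass. So it contains a point $y_2$ with $\Lambda(y_2,\epsilon r)\gtrsim\epsilon^4M$. Thus both discs $D(y_i,\epsilon r)$ are heavy.

The discs $D(y_i,4\epsilon r)$ are disjoint and lie in $D(x,4r)$, so one of them has energy at most $\mathcal E/2$. For that index, $|u_{x,r}-u_{y_i,\epsilon r}|\lesssim\mathcal E^{1/2}$ by Poincar\'e's inequality. Repeat the argument with $D(y_i,\epsilon r)$. All the centers stay in a bounded set, where by \eqref{eq:rd} very small discs are not heavy. Hence we reach Case 1 after finitely many steps, and the errors are dominated by a geometric series.
\end{proof}

\section{Kernel Estimates}\label{sec:kernel}

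\subsection{Past Work}

We use the following version, due to Marzo and Ortega-Cerd\`a, of an estimate of Christ \cite{C}. Note that $\tau\mu$ has the same doubling constant as $\mu$.

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 2.10]{MO}}]\label{thm:mo}
There are $C,\epsilon>0$, depending only on the doubling constant, such that $S_\tau(z,z)\ge C^{-1}\rho_\tau(z)^{-2}$ and
$$|S_\tau(z,w)|\le\frac C{\rho_\tau(z)\rho_\tau(w)}\exp\Big(-\Big(\frac{|z-w|}{\rho_\tau(z)}\Big)^\epsilon\Big).$$
\end{theorem}

By \eqref{eq:rho1} and \eqref{eq:rho2}, it follows that for every $k$
\begin{equation}\label{eq:schur}
\sup_z\int|S_\tau(z,w)|\,(1+\tau\Lambda(w,|z-w|))^k\,dm(w)\le C_k.
\end{equation}

\subsection{Derivatives in $\tau$}

\begin{proposition}\label{prop:tau}
For all $n,k\ge0$,
$$\big|\partial_\tau^n\big(e^{-i\tau\Theta(z,w)}S_\tau(z,w)\big)\big|\lesssim\tau^{-n}\rho_\tau(w)^{-2}(1+\tau\Lambda(w,|z-w|))^{-k}.$$
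\end{proposition}
\begin{proof}
The statement is invariant under rescaling and under subtraction of harmonic functions. So it suffices to prove it at $\tau=1$ when $w=0$, $\Lambda(0,1)=1$ and $P=P_{0,1}$. Then $|P(z)|+|\Theta(z,0)|\lesssim\langle z\rangle^\ell$. It is therefore enough to show that
\begin{equation}\label{eq:goal}
|\partial_\tau^nS_\tau(z,0)|\lesssim\langle z\rangle^{-k}\qquad(\tfrac12<\tau<2,\ n,k\ge0).
\end{equation}

Put $\omega(z)=1+\Lambda(0,|z|)$, so that $\langle z\rangle^\gamma\lesssim\omega(z)\lesssim\langle z\rangle^Q$. Considering the cases $|z|\le2|\zeta|$ and $|z|>2|\zeta|$, we see that $\omega(z)\lesssim\omega(\zeta)(1+\Lambda(\zeta,|z-\zeta|))$. By \eqref{eq:schur} and Schur's test, the operators $\Sz_\tau$ are uniformly bounded for each of the norms
$$\|g\|_{(k)}=\|\omega^kg\|_2\quad\text{and}\quad\|\omega^kg\|_\infty\qquad(k\in\R).$$
Let $\mathcal R$ be the Fr\'echet space defined by the norms $\|\cdot\|_{(k)}$. Multiplication by $P$ is continuous on $\mathcal R$. Fix $k_0$ with $\langle z\rangle^{2\ell}\lesssim\omega^{k_0}$.

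Let $\tau=\sigma+\epsilon$ with $|\epsilon|$ small, and put $R=|\epsilon|^{-1/\ell}$. Choose a cutoff $\chi$ supported in $D(0,R)$, equal to $1$ on $D(0,R/2)$, with $|\nabla\chi|\lesssim R^{-1}$. For $g\in\mathcal R$ put $F=\Sz_\sigma g$ and $u=\chi e^{-\epsilon P}F$. We have $|\epsilon P|\lesssim1$ on $D(0,R)$, and $1\lesssim|\epsilon|\langle z\rangle^\ell$ outside $D(0,R/2)$. Therefore
$$\|u-(1-\epsilon P)F\|_2\lesssim\epsilon^2\|F\|_{(k_0)}.$$
Now $u=\chi fe^{-\tau P}$ with $f$ entire. So \eqref{eq:dual}, Lemma \ref{lem:mag}, and Lemma \ref{lem:fp} on $D(0,R)$ give
$$\|(\Id-\Sz_\tau)u\|_2\lesssim\|F\|_{L^2(|z|\ge R/2)}\lesssim\epsilon^2\|F\|_{(k_0)}.$$
Hence $\|(\Id-\Sz_\tau)(1-\epsilon P)\Sz_\sigma g\|_2\lesssim\epsilon^2\|g\|_{(k_0)}$. Exchanging $\sigma$ and $\tau$ and taking adjoints, we also get $\|\Sz_\tau(1+\epsilon P)(\Id-\Sz_\sigma)g\|_{(-k_0)}\lesssim\epsilon^2\|g\|_2$. The difference of these two operators is
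$$\mathbb E=\Sz_\tau-\Sz_\sigma+\epsilon\big[\Sz_\tau P(\Id-\Sz_\sigma)+(\Id-\Sz_\tau)P\Sz_\sigma\big].$$
Thus $\|\mathbb Eg\|_{(-k_0)}=O(\epsilon^2)$, while $\mathbb Eg$ stays bounded in $\mathcal R$. By H\"older's inequality,
$$\|\mathbb Eg\|_{(k)}\le\|\mathbb Eg\|_{(-k_0)}^{3/4}\|\mathbb Eg\|_{(4k+3k_0)}^{1/4}=O(|\epsilon|^{3/2}).$$
So $\tau\mapsto\Sz_\tau g$ is continuous in $\mathcal R$, and then differentiable, with
$$\partial_\tau\Sz_\tau=2\Sz_\tau P\Sz_\tau-P\Sz_\tau-\Sz_\tau P.$$
The $\Sz_\tau$ are equicontinuous on $\mathcal R$, so the product rule applies. By induction, $\partial_\tau^n\Sz_\tau$ exists and is a finite sum of products of $P$ and $\Sz_\tau$.

Finally, let $g_0\in C_c^\infty(D(0,1))$ be radial with integral $1$. By the mean value property, $S_\tau(\cdot,0)=\Sz_\tau(e^{\tau(P-P(0))}g_0)$. Each $\tau$-derivative of this function, taken in $\mathcal R$, is continuous in $z$ and is bounded in every norm $\|\omega^k\cdot\|_\infty$, uniformly in $\tau$. By Taylor's formula these are also the pointwise derivatives. This proves \eqref{eq:goal}.
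\end{proof}

For related derivative formulas on bounded domains, see \cite{MX}.

\section{Proof of Theorem \ref{thm:growth}}\label{sec:growth}

Choose $\psi\ge0$ in $C_c^\infty(\frac12,2)$ with $\sum_{\lambda\in2^{\mathbb Z}}\psi(\tau/\lambda)=1$ for $\tau>0$. By \eqref{eq:fourier}, $\Sz=\sum_\lambda\Sz^\lambda$ strongly on $L^2$, where $\Sz^\lambda$ has the kernel
$$S^\lambda=\frac1{2\pi}\int\psi(\tau/\lambda)e^{i\tau(z_2-\bar w_2)}K_\tau(z,w)\,d\tau.$$
This is an entire function of $(z,z_2,\bar w,\bar w_2)$. Given $\bz\in\bO$, put $\rho=\rho_\lambda(z)$ and $H=H_{z,\rho}$. Introduce the holomorphic coordinates $z'$ and
$$\zeta=z_2'-z_2-i(H(z')-H(z)),$$
and let $\mathcal Q_\lambda(\bz)$ be the bidisc $\{|z'-z|<\rho,\ |\zeta|<1/\lambda\}$. Put
$$E_\lambda(\bz,\bw)=\lambda\rho_\lambda(w)^{-2}(1+\lambda V(\bz,\bw))^{-k}.$$
Here $k$ is arbitrarily large and may decrease from line to line. By \eqref{eq:rho1} and \eqref{eq:rho2}, $E_\lambda$ absorbs positive powers of $d(\bz,\bw)/\rho_\lambda(w)$ and all powers of $\rho_\lambda(z)/\rho_\lambda(w)$. Its integral in either variable is $O(1)$.

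\begin{proposition}\label{prop:bidisc}
We have $|S^\lambda|\lesssim E_\lambda(\bz,\bw)$ on $\mathcal Q_\lambda(\bz)\times\mathcal Q_\lambda(\bw)$.
\end{proposition}
\begin{proof}
Write a point of $\mathcal Q_\lambda(\bz)$ as $(z',t'+iP(z')+i\sigma)$, and put $\bz'=(z',t')\in\bO$. Then
\begin{equation}\label{eq:zeta}
\zeta=t'-t+\Im H(z')-\Im H(z)+i\big(P_{z,\rho}(z')-P_{z,\rho}(z)+\sigma\big).
\end{equation}
By \eqref{eq:potsize}, \eqref{eq:twist} and \eqref{eq:V}, we have $|\sigma|+V(\bz',\bz)\lesssim1/\lambda$. Define $\bw'$ and $\sigma'$ in the same way for a point of $\mathcal Q_\lambda(\bw)$. The value of $S^\lambda$ at this pair of points is
$$\frac1{2\pi}\int e^{i\tau(t'-s'+\Theta(z',w'))}\,\psi(\tau/\lambda)e^{-\tau(\sigma+\sigma')}\,e^{-i\tau\Theta(z',w')}S_\tau(z',w')\,d\tau.$$
Integrate by parts repeatedly, using Proposition \ref{prop:tau}. By \eqref{eq:V} the result is $O(E_\lambda(\bz',\bw'))$. Lemma \ref{lem:metric} and \eqref{eq:rho2} show that $E_\lambda(\bz',\bw')\approx E_\lambda(\bz,\bw)$.
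\end{proof}

Let $\delta=d(\bz,\bw)$ and $V=V(\bz,\bw)$. For fixed $a,b,N\ge0$ we have
\begin{equation}\label{eq:sum}
\sum_\lambda\lambda^N\rho_\lambda(z)^{-a}\rho_\lambda(w)^{-b}E_\lambda\lesssim\delta^{-2-a-b}\sum_\lambda\frac{\lambda^{1+N}}{(1+\lambda V)^k}\lesssim\frac{\delta^{-a-b}V^{-N}}{|B_d(\bw,\delta)|}.
\end{equation}
The Cauchy estimates give $|T^NS^\lambda|\lesssim\lambda^NE_\lambda$. So the series $\sum S^\lambda$ converges locally uniformly off the diagonal, its sum is $[\Sz]$ there, and \eqref{eq:size} holds.

Now let $\eta=d(\bz,\bz')\le\epsilon\delta$, with $\epsilon\le\gamma/2$ small. We claim that
$$|S^\lambda(\bz',\bw)-S^\lambda(\bz,\bw)|\lesssim(\eta/\rho_\lambda(z))^{\gamma/2}E_\lambda(\bz,\bw).$$
If $\eta\gtrsim\rho=\rho_\lambda(z)$, this follows by bounding the two terms separately, since $d(\bz',\bw)\approx\delta$. If $\eta/\rho$ is small, then \eqref{eq:zeta}, \eqref{eq:twist} and \eqref{eq:potosc} show that $\bz'$ has coordinates satisfying $|z'-z|\le\eta$ and $\lambda|\zeta|\lesssim(\eta/\rho)^{\gamma/2}$. The claim then follows from the Cauchy estimates. Summing by \eqref{eq:sum} gives \eqref{eq:holder}. Since $[\Sz]$ is Hermitian, the same estimate holds in $\bw$.\qed

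\section{Proof of Theorem \ref{thm:uft}}\label{sec:uft}

We use the following facts from \cite[Section 4]{P}, which require only (H1) and (H2). First,
$$\Lambda(z,r)\approx\sum_{j=2}^m|\nabla^{j-2}h(z)|r^j\quad(r\le1),\qquad\Lambda(z,r)\approx r^2\quad(r\ge1).$$
In particular, $\mu$ is doubling. Second, the Carnot--Carath\'eodory metric is comparable to the quantity obtained from $d$ on replacing $\Theta(z,w)$ by $\Theta_0(z,w)=2\Im\int_w^zP_\zeta\,d\zeta$, the integral being taken along the segment.

The first fact gives $r^2\sup_{D(w,2r)}h\lesssim\Lambda(w,r)$ for all $r$. Hence $|\nabla P_{w,r}|\lesssim\Lambda(w,r)/r$ on $D(w,r)$. Since $\Theta-\Theta_0$ is unchanged when $P$ is replaced by $P_{w,|z-w|}$, we get $|\Theta-\Theta_0|\lesssim\Lambda(w,|z-w|)$. So the two metrics are comparable.

\subsection{Proof of Part (a)}

Put $\kappa_j(z,r)=r^j|\nabla^jP_{z,r}(z)|/\Lambda(z,r)$. For $r\le1$, Taylor's formula and (H2) give $r^{i+2}\sup_{D(z,r)}|\nabla^ih|\lesssim\Lambda(z,r)$ for every $i$. Interior estimates for the Laplacian then give $\kappa_j\lesssim1$. For $r\ge1$, formula \eqref{eq:pot} gives
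\begin{equation}\label{eq:diff}
P_{z,r}(z+u)-P_{z,1}(z+u)={\rm const}-\frac1{2\pi}\Re\sum_{j=1}^\ell\frac{u^j}j\int_{1\le|\eta|<r}\frac{h(z+\eta)}{\eta^j}\,dm(\eta).
\end{equation}
Hence, for $r\ge1$,
\begin{equation}\label{eq:kappa}
\kappa_1\lesssim1,\qquad\kappa_2\lesssim1+|I(z,r)|\lesssim\log(2+r),\qquad\kappa_j\lesssim r^{j-2}\quad(j\ge3).
\end{equation}

Let $G$ be holomorphic on $\mathcal Q_\lambda(\bz)$. On $\bO$ we have
$$\bar ZG=0,\qquad TG=\partial_\zeta G,\qquad ZG=\partial_{z'}G+2i(\partial P_{z,\rho})\partial_\zeta G.$$
So $W^\alpha G$ is a linear combination of terms $\nabla^{j_1}P_{z,\rho}\cdots\nabla^{j_b}P_{z,\rho}\,\partial_{z'}^a\partial_\zeta^bG$, with $j_i\ge1$ and $a+\sum j_i=|\alpha|$. By the Cauchy estimates, such a term is $O(\rho^{-|\alpha|}\prod_i\kappa_{j_i}(z,\rho)\sup|G|)$ at $\bz$.

If $\lambda>1$ then $\rho\lesssim1$, so the product of the $\kappa_{j_i}$ is bounded. If $\lambda\le1$ then $\rho\approx\lambda^{-1/2}$, and \eqref{eq:kappa} gives $\rho^{-|\alpha|}\prod_i\kappa_{j_i}\lesssim L_{|\alpha|}(\rho)$. Applying this to $S^\lambda$ in both variables, we obtain
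\begin{equation}\label{eq:pieces}
|T^NW_{\bz}^\alpha W_{\bw}^\beta S^\lambda|\lesssim
\begin{cases}
\lambda^N\rho_\lambda(w)^{-|\alpha|-|\beta|}E_\lambda,&\lambda>1,\\
\lambda^{N+2}L_{|\alpha|}(\lambda^{-1/2})L_{|\beta|}(\lambda^{-1/2})(1+\lambda\delta^2)^{-k},&\lambda\le1.
\end{cases}
\end{equation}
Define $\mathbb N=\sum_{\lambda>1}\Sz^\lambda$ and $\mathbb F=\sum_{\lambda\le1}\Sz^\lambda$. Summing \eqref{eq:pieces} as in \eqref{eq:sum} gives \eqref{eq:near} and \eqref{eq:far} for $K=K'=0$. The factor $(1+V)^{-M}$ in \eqref{eq:near} comes from the restriction $\lambda>1$.

For the cancellation, let $\Sz^\lambda_{K,K'}$ be the operator with kernel
$$\frac{(\bar z-\bar w)^K(z-w)^{K'}}{K!\,K'!}S^\lambda(\bz,\bw).$$
Since $\bar Z_{\bz}S^\lambda=Z_{\bw}S^\lambda=0$, applying $\bar Z_{\bz}^K(-Z_{\bw})^{K'}$ to this kernel returns $S^\lambda$. That is, $\Sz^\lambda=\bar Z^K\Sz^\lambda_{K,K'}Z^{K'}$. Define $\mathbb N_{K,K'}$ and $\mathbb F_{K,K'}$ by summing over $\lambda>1$ and $\lambda\le1$. For $K+K'\ge1$ the kernels converge in $L^1_{\rm loc}$. The estimates follow from the case $K=K'=0$ by Leibniz's rule, because $|z-w|\le\delta$ and $(1+\delta)^{-i}L_{a-i}(\delta)\lesssim L_a(\delta)$.

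\subsection{Proof of Part (b)}

If (H3) holds, then $\kappa_2\lesssim1$ in \eqref{eq:kappa}, and the argument above produces no logarithm.

Conversely, suppose that $|Z_{\bz}^2[\mathbb F]|\lesssim(1+\delta)^{-6}$. Fix $z$, and put $\chi(\tau)=\sum_{\lambda\le1}\psi(\tau/\lambda)$. Then
$$f(t):=Z_{\bz}^2[\mathbb F]((z,t),(z,0))=\frac1{2\pi}\int_0^2\chi(\tau)e^{i\tau t}a(\tau)\,d\tau,$$
where $a(\tau)$ is the value of $Z_{\bz}^2(e^{i\tau(z_2-\bar w_2)}K_\tau(z,w))$ at $\bz=\bw$. Expand $Z^2$ as above on $\mathcal Q_\tau(\bz)$, and use Theorem \ref{thm:mo} and \eqref{eq:diff}. With $\rho=\rho_\tau(z)\approx\tau^{-1/2}$, this gives
$$a(\tau)=-2\tau\,\partial^2P_{z,\rho}(z)S_\tau(z,z)+O(\tau^2)=\frac\tau{2\pi}I(z,\rho)S_\tau(z,z)+O(\tau^2).$$
In particular, $f$ extends to a bounded holomorphic function on the upper half-plane. By assumption $|f(t)|\lesssim(1+|t|)^{-3}$ on $\R$. The Phragm\'en--Lindel\"of principle, applied to $(t+i)^3f(t)$, gives $|f(ir^2)|\lesssim r^{-6}$ for $r\ge1$, uniformly in $z$.

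On the other hand, $|I(z,\rho)-I(z,r)|\lesssim1+|\log(\tau r^2)|$ and $S_\tau(z,z)\approx\tau$. Therefore
$$f(ir^2)=\frac{I(z,r)}{4\pi^2}\int_0^2\chi(\tau)\tau S_\tau(z,z)e^{-\tau r^2}d\tau+O(r^{-6}),$$
and the integral is comparable to $r^{-6}$. Hence $I(z,r)$ is bounded.

\subsection{Proof of Part (c)}

Theorem \ref{thm:growth} gives boundedness on $L^p$. Let $|\alpha|=j$ with $1\le j\le k$. The kernel of $W^\alpha\mathbb F$ is $O((1+\delta)^{-5})$, and balls of radius $\delta\ge1$ have volume comparable to $\delta^4$. So $W^\alpha\mathbb F$ is bounded on $L^p$ by Schur's test.

For $\lambda>1$ put $\mathbb T^\lambda=W^\alpha\Sz^\lambda_{0,j}$. Then $W^\alpha\Sz^\lambda f=\mathbb T^\lambda Z^jf$ for compactly supported $f\in NL^p_k$. Such $f$ are dense, as one sees by cutting off first in $z$ and then in $t$.

By \eqref{eq:pieces}, the kernel of $\mathbb T^\lambda$ is $O(E_\lambda)$, and its first $W$-derivatives are $O(\rho_\lambda(w)^{-1}E_\lambda)$. In particular, the $\mathbb T^\lambda$ are uniformly bounded on $L^2$. They commute with translations in $t$ and involve only frequencies $\lambda/2<\tau<2\lambda$, so their partial sums are uniformly bounded on $L^2$ as well. By \eqref{eq:sum} and integration along horizontal paths, the partial sums are Calder\'on--Zygmund operators with uniform constants. Passing to the limit, we get $\|W^\alpha\mathbb Nf\|_p\lesssim\|Z^jf\|_p$.\qed

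\section{Proof of Theorem \ref{thm:char}}\label{sec:char}

Theorem \ref{thm:growth} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is in \cite{CW}. Marcinkiewicz interpolation and duality give (c)$\Rightarrow$(d), and (d)$\Rightarrow$(e) is trivial. If (e) holds, then $\Sz$ is bounded on every $L^p$, $1<p<\infty$, by interpolation and duality. So (e)$\Rightarrow$(a) follows from the last assertion of the theorem, which we now prove.

\subsection{Transference and Reverse Doubling}

We begin with a form of de Leeuw's theorem \cite{dL}. The circle $\R/2\pi\mathbb Z$ carries normalized measure.

\begin{lemma}\label{lem:transfer}
Let $1<p<\infty$. For almost every $\tau_0\in\R$, all finite sums $f=\sum f_n(z)e^{int}$ and $g=\sum g_n(z)e^{int}$ with coefficients in $C_c(\C)$ satisfy
$$\Big|\sum_n\langle\Sz_{\tau_0+n}f_n,g_n\rangle\Big|\le\|\Sz\|_p\|f\|_p\|g\|_{p'}.$$
In particular, $\|\Sz_\tau\|_p\le\|\Sz\|_p$ for almost every $\tau$.
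\end{lemma}
\begin{proof}
By separability, almost every $\tau_0$ has the property that each $\tau_0+n$ is a Lebesgue point of $\tau\mapsto\langle\Sz_\tau u,v\rangle$ for all $u,v\in L^2(\C)$. Put $f_\epsilon=e^{i\tau_0t-\epsilon t^2/p}f$ and $g_\epsilon=e^{i\tau_0t-\epsilon t^2/p'}g$. As $\epsilon\to0$, we have $\sqrt{\epsilon/\pi}\,\|f_\epsilon\|_p^p\to\|f\|_p^p$, and likewise for $g$.

Expand $\sqrt{\epsilon/\pi}\,\langle\Sz f_\epsilon,g_\epsilon\rangle$ by \eqref{eq:fourier} and Plancherel's theorem. The terms with distinct frequencies tend to $0$. The $n$th diagonal term is the average of $\langle\Sz_\tau f_n,g_n\rangle$ against a Gaussian approximate identity centered at $\tau_0+n$. The inequality follows.
\end{proof}

\begin{lemma}\label{lem:rd}
If $\Sz$ is bounded on $L^p$ for some $p\in(1,\infty)\setminus\{2\}$, then $\mu$ is reverse doubling.
\end{lemma}
\begin{proof}
By duality we may assume $p<2$. Fix $1<a<b<2/p$. It suffices to find $R$ such that $\Lambda(z,Rr)\ge(b/a)\Lambda(z,r)$ for all $z$ and $r$. Suppose that this fails for some $R\ge16$, and rescale so that $z=0$ and $r=1$. Then we can choose $\tau$ with $\|\Sz_\tau\|_p\le\|\Sz\|_p$ and
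\begin{equation}\label{eq:flux}
a<\tau\Lambda(0,r)/2\pi<b\qquad(1\le r\le R).
\end{equation}
We shall bound $R$. Constants may depend on $a$, $b$, $p$ and $\|\Sz\|_p$.

Let $\nu$ be the restriction of $\tau\mu/2\pi$ to $D(0,R)$, and put
$$\phi(z)=\int\log\frac{|z-\zeta|}{\max(1,|\zeta|)}\,d\nu(\zeta).$$
On $D(0,R)$ we have $\tau P-\phi=\Re H$ with $H$ holomorphic. The continuous function $\Phi=e^{H-\tau P}$ has modulus $e^{-\phi}$. We claim that
\begin{equation}\label{eq:Phi}
|\Phi(z)|\ge\langle z\rangle^{-b},\qquad\int_{D(0,2)}|\Phi|^p\lesssim1,\qquad\int_{r\le|z|<2r}|\Phi|^2\lesssim r^{2-2a}\quad(2\le r\le R/2).
\end{equation}
The first bound is immediate. The second follows from Jensen's inequality, since $p\nu(\C)<pb<2$. For the third, the part of $\nu$ in $D(0,1)$ contributes a factor at most $(|z|/2)^{-2a}$ to $|\Phi|^2$. The rest of $\nu$ has mass less than $b-a<1$. By Jensen's inequality, the factor that it contributes has integral $O(r^2)$ over $D(0,2r)$.

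Put $g=\Phi\mathbf 1_{D(0,2)}$ and $J=\|g\|_2^2$, so that $1\lesssim J<\infty$. On $D(0,R)$ we have $\Sz_\tau g=f\Phi$ with $f$ holomorphic. Since $\|\Sz_\tau g\|_p\lesssim1$, the sub-mean value inequality and \eqref{eq:Phi} give $|f|\lesssim R^{b-2/p}$ on $D(0,2)$. Hence
$$\|\Sz_\tau g\|_2^2=\langle\Sz_\tau g,g\rangle\lesssim R^{b-2/p}J.$$

Next put $u=\chi\Phi$, where $\chi$ is supported in $D(0,R/2)$, equals $1$ on $D(0,R/4)$, and has gradient $O(1/R)$. By \eqref{eq:Phi}, $\|u\|_2^2\lesssim J$. By \eqref{eq:dual}, \eqref{eq:flux} and the second bound of Lemma \ref{lem:mag},
$$\|(\Id-\Sz_\tau)u\|_2\lesssim\|z\Phi\bar\partial\chi\|_2\lesssim R^{1-a}.$$
Therefore
$$J=\langle u,\Sz_\tau g\rangle+\langle(\Id-\Sz_\tau)u,g\rangle\lesssim\big(R^{(b-2/p)/2}+R^{1-a}\big)J.$$
Both exponents are negative, so $R$ is bounded.
\end{proof}

\subsection{Degenerate Limits}

Call a closed set $\Gamma$, with $\emptyset\ne\Gamma\ne\C$, a \emph{wall} if there are rescalings $P_j$ of $P$ whose Laplacians $\mu_j$ satisfy, for every open disc $D$,
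$$\mu_j(D)\to0\ \text{ if }\bar D\cap\Gamma=\emptyset,\qquad\mu_j(D)\to\infty\ \text{ if }D\cap\Gamma\ne\emptyset.$$
It suffices to test discs with rational center and radius. The image of a wall under $z\mapsto a+bz$, $b\ne0$, is a wall. If the $\Gamma_k$ are walls, $\Gamma\neq\C$, and $\dist(\cdot,\Gamma_k)\to\dist(\cdot,\Gamma)$ locally uniformly, then a diagonal argument shows that $\Gamma$ is a wall.

\begin{lemma}\label{lem:wall}
If $\mu$ is not doubling, then there is a wall.
\end{lemma}
\begin{proof}
List the rational discs as $D_1=D(0,1)$, $D_2=D(0,2)$, $D_3,\dots$. Choose rescalings with $\mu_j(D_2)>e^{2j^2}\mu_j(D_1)$. Among the numbers $\log\mu_j(D_i)$, $i\le j$, there is a gap of length at least $2j$ between $\log\mu_j(D_1)$ and $\log\mu_j(D_2)$. After multiplying $P_j$ by a constant, we may thus assume that $|\log\mu_j(D_i)|\ge j$ for $i\le j$, and that $\mu_j(D_1)<1<\mu_j(D_2)$.

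Along a subsequence, each $\mu_j(D_i)$ tends to $0$ or to $\infty$. Let $\Gamma$ be the complement of the union of the discs of the first kind. It misses $D_1$, it meets $\bar D_2$, and it is a wall.
\end{proof}

Let $\mathbb B_U$ be the orthogonal projection of $L^2(U)$ onto the Bergman space $A^2(U)$. Let $\Pi$ be the projection onto the positive frequencies on the circle. In the next proof we choose the parameter so that all magnetic fluxes are nearly integers. An idea of this kind is used by Christ and Fu \cite{CF}.

\begin{proposition}\label{prop:tensor}
Suppose that $\mu$ is reverse doubling, that $\Gamma$ is a wall, and that $U$ is a component of $\C\setminus\Gamma$. Then $\|\mathbb B_U\|_p\|\Pi\|_p\le\|\Sz\|_p$ for $1<p<\infty$.
\end{proposition}
\begin{proof}
All the measures $\mu_j$ satisfy \eqref{eq:rd} with the same constants.
\medskip

\noindent\textbf{Step 1: Removing the fluxes.} Exhaust $U$ by smoothly bounded domains $U_k\Subset U$. Fix $k$, and choose a point $a_i$ in the interior of each of the $l$ holes of $U_k$. Let $p_j$ be the logarithmic potential of $\mu_j|_{U_k}$. By \eqref{eq:log}, $p_j\to0$ uniformly on $U_k$. Since $P_j-p_j$ is harmonic there, we can write
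$$P_j=p_j+\Re H_j+\sum_{i=1}^lm_{ij}\log|z-a_i|\quad\text{on }U_k,$$
with $H_j$ holomorphic and $m_{ij}$ real.

Given an integer $M$, Dirichlet's theorem provides integers $1\le q_j\le M^l$ and $n_{ij}$ with $|q_jm_{ij}-n_{ij}|\le1/M$. Put $F_j=e^{q_jH_j}\prod_i(z-a_i)^{n_{ij}}$. Taking first $M$ and then $j$ large, we obtain $|q_jP_j-\log|F_j||\le1/k$ on $U_k$.

Now pass to a diagonal subsequence, and rename $q_jP_j$ as $P_j$. Then $F_j$ is holomorphic and zero-free on $U_j$, and $P_j-\log|F_j|\to0$ locally uniformly on $U$. We still have $\mu_j(D)\to\infty$ for every disc $D$ meeting $\Gamma$. Choose $\eta_j\to0^+$ so that $\eta_j\sup_{U_j}|P_j|\to0$ and so that Lemma \ref{lem:transfer} holds for $P_j$ with $\tau_0=-\eta_j$.
\medskip

\noindent\textbf{Step 2: Convergence of the projections.} Write $\Sz_\tau^{(j)}$ for the projections associated with $P_j$, and put $\vartheta_j=F_j/|F_j|$. We claim that, for $n\ge1$ and $g,g'\in C_c(U)$,
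\begin{equation}\label{eq:limit}
\langle\Sz^{(j)}_{n-\eta_j}(\vartheta_j^ng),\vartheta_j^ng'\rangle\to\langle\mathbb B_Ug,g'\rangle.
\end{equation}

Put $\phi_j=(n-\eta_j)P_j$ and $\Phi_j=F_j^ne^{-\phi_j}$, so that $|\Phi_j|\to1$ locally uniformly on $U$. On $U_j$ we have $\Sz^{(j)}_{n-\eta_j}(\vartheta_j^ng)=f_j\Phi_j$ with $f_j$ holomorphic. Every subsequence of $(f_j)$ has a further subsequence converging locally uniformly to some $f\in A^2(U)$. It suffices to show that $g-f\perp A^2(U)$.

Choose $\varphi_j\in C_c^\infty(\C)$ with
$$\big\|(\Id-\Sz^{(j)}_{n-\eta_j})(\vartheta_j^ng)-e^{\phi_j}\partial\varphi_j\big\|_2\le1/j.$$
Put $v_j=e^{\phi_j}\varphi_j$ and $u_j=\bar F_j^n\varphi_j$. Then $|u_j|=|\Phi_j||v_j|$, and
$$\partial u_j=\bar\Phi_je^{\phi_j}\partial\varphi_j\to g-f\quad\text{in }L^2_{\rm loc}(U).$$
By Lemma \ref{lem:mag}, the total energies of the functions $|v_j|$ are bounded. Lemma \ref{lem:fp} applies to each fixed disc centered on $\Gamma$ once $j$ is large. Hence a subsequence of $(u_j)$ converges weakly in $L^2_{\rm loc}(U)$ to a function $u$ with $\partial u=g-f$. Moreover, for a fixed $x_0\in\Gamma$ and all $R,\delta>0$,
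$$\int_{U\cap D(x_0,R)}|u|^2\lesssim R^2,\qquad\int_{U\cap\{\dist(\cdot,\Gamma)<2\delta\}}|u|^2\lesssim\delta^2.$$
For the second bound, use the discs $D(x_i,3\delta)$, where $\{x_i\}$ is a maximal $\delta$-separated subset of $\Gamma$. Their fourfold dilates have bounded overlap, and finitely many of them cover any given compact subset of the region.

Let $\chi$ be the product of Lipschitz cutoffs in $\dist(z,\Gamma)/\delta$ and $|z-x_0|/R$. We arrange that $\chi$ has compact support in $U$ and equals $1$ where $\dist(z,\Gamma)\ge2\delta$ and $|z-x_0|\le R$. For $G\in A^2(U)$,
$$\Big|\int_U\chi(g-f)\bar G\Big|=\Big|\int_Uu\,\partial\chi\,\bar G\Big|\lesssim\|G\|_{L^2(\dist(\cdot,\Gamma)\le2\delta)}+\|G\|_{L^2(|z-x_0|\ge R)}.$$
Letting $\delta\to0$ and $R\to\infty$ proves \eqref{eq:limit}.
\medskip

\noindent\textbf{Step 3: Conclusion.} Let $A=\sum A_ne^{int}$ and $A'=\sum A_n'e^{int}$ be trigonometric polynomials. Apply Lemma \ref{lem:transfer} to $P_j$, with coefficients $A_n\vartheta_j^ng$ and $A'_n\vartheta_j^ng'$. The factor $\vartheta_j(z)^n$ only translates $t$ for each $z$, so it does not affect the norms. The terms with $n\le0$ vanish, because $n-\eta_j<0$. By \eqref{eq:limit},
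$$|\langle\Pi A,A'\rangle|\,|\langle\mathbb B_Ug,g'\rangle|\le\|\Sz\|_p\|A\|_p\|g\|_p\|A'\|_{p'}\|g'\|_{p'}.\qedhere$$
\end{proof}

\subsection{Reduction to a Half-Plane}

Let $\C_+$ be the upper half-plane.

\begin{lemma}\label{lem:half}
Suppose that $\mu$ is not doubling and that $\Sz$ is bounded on $L^p$ for all $1<p<\infty$. Then $\C_+$ is a component of the complement of some wall.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:rd} and \ref{lem:wall}, $\mu$ is reverse doubling and there is a wall $\Gamma$. Choose a point outside $\Gamma$ and a nearest point of $\Gamma$. After an affine map we may assume that $0\in\Gamma$ and that $D(i,1)$ lies in a component $U$ of $\C\setminus\Gamma$. By Proposition \ref{prop:tensor}, $\mathbb B_U$ is bounded on every $L^p$, $1<p<\infty$.

Let $\mathcal D$ be the completion of $C_c^\infty(U)$ in the norm $\|\nabla v\|_2$. Apply Lemma \ref{lem:fp} to $\mu_j$ and $|v|$, with $v\in C_c^\infty(U)$, and let $j\to\infty$. This gives
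\begin{equation}\label{eq:poincare}
\int_{D(0,r)}|v|^2\lesssim r^2\int_{D(0,4r)}|\nabla v|^2\qquad(v\in\mathcal D,\ r>0).
\end{equation}
So $\mathcal D\subset W^{1,2}_{\rm loc}(\C)$, and its elements vanish almost everywhere outside $U$. Since $\|\nabla v\|_2=2\|\partial v\|_2$ on $\mathcal D$, the orthogonal complement of $A^2(U)$ in $L^2(U)$ is $\partial\mathcal D$.

Fix a nonzero $f\ge0$ in $C_c^\infty(U)$, and let $u\in\mathcal D$ solve $-\Delta u=f$. Then $u$ is positive in $U$ and harmonic there off the support of $f$. We claim that
\begin{equation}\label{eq:decay}
u(z)\le C_\epsilon|z|^{1-\epsilon}\qquad(z\in U,\ 0<\epsilon<1).
\end{equation}

Let $g$ be the Cauchy transform of $-f/4$, so that $\bar\partial g=-f/4$ and $|g(z)|\lesssim\langle z\rangle^{-1}$. Let $\chi_R$ be a standard cutoff to $D(0,R)$, and write $(\Id-\mathbb B_U)(\chi_Rg)=\partial u_R$ with $u_R\in\mathcal D$. For large $R$,
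$$\langle\partial(u_R-u),\partial v\rangle=-\langle g\bar\partial\chi_R,v\rangle\qquad(v\in C_c^\infty(U)).$$
By \eqref{eq:poincare} the right side is $O(\|\nabla v\|_2)$, uniformly in $R$. For each fixed $v$ it vanishes when $R$ is large. So $\partial u_R\to\partial u$ weakly in $L^2$.

For $2<p<\infty$ we have $\|\partial u_R\|_p\le(1+\|\mathbb B_U\|_p)\|g\|_p$. Since $u$ is real, it follows that $\nabla u\in L^p(\C)$. By Morrey's inequality, $u$ is H\"older continuous of order $1-2/p$. Letting $r\to0$ in \eqref{eq:poincare} shows that $u(0)=0$. This proves \eqref{eq:decay}.

By \eqref{eq:decay}, we have $\liminf_{y\to0^+}u(iy/2)/u(iy)\le1/2$. Choose $y_k\to0$ attaining this limit, and put $u^k(z)=u(y_kz)/u(iy_k)$. Along a subsequence, the walls $y_k^{-1}\Gamma$ converge to a wall $\Gamma'$ that misses $\C_+$. By Harnack's inequality we may also assume that $u^k$ converges on $\C_+$ to a positive harmonic function $u^\infty$, with $u^\infty(i)=1$ and $u^\infty(i/2)\le1/2$. The Herglotz representation shows that $u^\infty(iy)/y$ is strictly decreasing unless $u^\infty$ is a multiple of $\Im z$. Hence $u^\infty=\Im z$.

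Suppose that some $x\in\R$ is not in $\Gamma'$. Then, for large $k$, the functions $u^k$ are positive and harmonic on a fixed disc about $x$. By Harnack's inequality, $u^\infty(x+iy)$ is bounded below as $y\to0^+$, which is false. So $\R\subset\Gamma'$, and $\C_+$ is a component of $\C\setminus\Gamma'$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:char}. Under the hypotheses of its last assertion, Lemma \ref{lem:half} and Proposition \ref{prop:tensor} give
$$\|\Sz\|_p\ge\|\mathbb B_{\C_+}\|_p\|\Pi\|_p.$$
It is classical that $\|\Pi\|_p\gtrsim p$ for $p\ge2$. The operator $\mathbb B_{\C_+}$ maps the indicator of $D(i,\frac12)$ to $-\frac14(z+i)^{-2}$, whose norm in $L^{p'}(\C_+)$ is comparable to $p$. By duality, $\|\mathbb B_{\C_+}\|_p\gtrsim p$. Hence $\|\Sz\|_p\ge cp^2$.\qed

\subsection{Sharpness}\label{sec:wedge}

Let $P=|x|$, where $z=x+iy$, and let $p\ge2$. Take the Fourier transform in $(y,t)$, with dual variables $(\eta,\tau)$. Then $\Sz$ becomes the projection of $L^2(dx)$ onto the span of $e^{\eta x-\tau|x|}$ when $|\eta|<\tau$, and zero otherwise.

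Put $\xi_1=\tau-\eta$ and $\xi_2=\tau+\eta$, and split the $x$-axis into two half-lines. Up to symmetry there are two blocks. For $x,x'>0$ they are multipliers supported in $\{\xi_1,\xi_2>0\}$, and there they equal
\begin{align*}
\frac{2\xi_1\xi_2}{\xi_1+\xi_2}e^{-\xi_1x-\xi_2x'}&=2\int_0^\infty\xi_1e^{-\xi_1(x+r)}\,\xi_2e^{-\xi_2(x'+r)}\,dr,\\
\frac{2\xi_1\xi_2}{\xi_1+\xi_2}e^{-\xi_1(x+x')}&=2\xi_1e^{-\xi_1(x+x')}-2\int_0^\infty\xi_1^2e^{-\xi_1(x+x'+r)}e^{-r|\xi_2|}\,dr.
\end{align*}
For $j=1,2$, the inverse Fourier transform of $\mathbf 1_{\xi>0}\xi^je^{-r\xi}$ has $L^1$ norm $Cr^{-j}$. The multiplier $e^{-r|\xi|}$ has norm $1$ on $L^p$, and $\mathbf 1_{\xi>0}$ has norm $O(p)$. So the two blocks have multiplier norms at most
$$C\int_0^\infty\frac{dr}{(x+r)(r+x')}\qquad\text{and}\qquad\frac{Cp}{x+x'}.$$
By Hilbert's inequality, the kernel $1/(x+x')$ has norm $\pi/\sin(\pi/p)=O(p)$ on $L^p(0,\infty)$. The first expression is a constant times the kernel of the square of that operator. Minkowski's inequality now gives $\|\Sz\|_p\lesssim p^2$, as claimed in Example \ref{ex:wedge}.

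\end{document}
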